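\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Del}{\Delta^{\circ}}
\newcommand{\Bx}{\mathrm{Box}}
\renewcommand{\refname}{Bibliography}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\textbf{Proof.}\ }{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\begin{document}
\title{Residues and Orbifold Hodge Numbers of\\ Calabi-Yau Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Poddar's formulas for $h^{1,1}_{orb}$ and
$h^{n-2,1}_{orb}$ of a nondegenerate anticanonical hypersurface in a
simplicial Fano toric variety of dimension $n\ge4$. Both follow from two
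exact sequences and the cohomology of line bundles on toric varieties.
The same computation gives the intermediate numbers $h^{q,1}_{orb}$ and
the comparison with maximal crepant partial resolutions.
\end{abstract}

\tableofcontents

\section{Introduction}

String theory predicts that a Gorenstein orbifold and a crepant
resolution of it have the same Hodge numbers, provided that one uses the
orbifold cohomology of Chen and Ruan \cite{CR}. An early test outside
the class of global quotients was carried out by Poddar \cite{P}. For a
generic anticanonical hypersurface $V$ in a simplicial Fano toric
variety $\pp_\Delta$ of dimension $n\ge4$, he expressed
$h^{1,1}_{orb}(V)$ and $h^{n-2,1}_{orb}(V)$ as counts of lattice points.
These counts are the ones Batyrev \cite{B} had found for a maximal
projective crepant partial (MPCP) resolution $\widehat V$.

Poddar treats the two numbers separately. After listing the twisted
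sectors, he uses a Lefschetz theorem for the first. For the second he
uses the Jacobian ring theorem of Batyrev and Cox \cite{BC}, on $V$ and
again on its sectors, and a determinant argument that gives the
dimension of a graded piece of the Jacobian ideal for generic
coefficients.

The formulas can now also be deduced from more general theorems. Yasuda
\cite{Y} and Lupercio and Poddar \cite{LP} proved the crepant invariance
of orbifold Hodge numbers by motivic integration. By \cite{Y}, or by
Borisov and Mavlyutov \cite{BM}, the orbifold Hodge numbers of $V$ are
its stringy Hodge numbers (see \cite{BD}). Their generating function was
found by Batyrev and Borisov \cite{BB2} using intersection cohomology,
and Doran and Novoseltsev \cite{DN} extract $h^{1,1}$ from it when
$n=4$. Harder and Lee \cite{HL} approach the mirror duality of orbifold
Hodge numbers through irregular Hodge theory.

The proof in this paper uses none of these results. It rests on one
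observation. The residue sequence for one-forms on $V$ has a term
$\oo_{V_v}$ for each ray generator $v$ of the fan, where $V_v$ is the
intersection of $V$ with an orbit closure. The twisted sectors add to
$h^{1,q}_{orb}$ a term of exactly the same form for each remaining
lattice point $v$ on the boundary of the polar polytope. The total is a
sum over all boundary lattice points, in which the fan has disappeared.
So one computation gives both formulas, for $V$ and $\widehat V$ at
once, and for every nondegenerate equation. Besides elementary toric
geometry, we quote only the standard Hodge theory of projective
orbifolds and a textbook vanishing theorem (Lemma 1).

The tools are borrowed, and we do not claim the formulas as new.
Logarithmic forms were used to compute Hodge numbers of toric
hypersurfaces by Danilov and Khovanskii \cite{DK}. The closest earlier
work is that of Batyrev and Borisov \cite{BB1}, who computed
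$h^{1,q}(\widehat V)$ by reducing the sheaf of one-forms to line bundles
on toric varieties. Section 5 adapts their method to the unresolved
orbifold. The indexing of sectors by lattice points, which we reprove,
is due to Poddar \cite{P}; see also \cite{BCS}. What we add is the
matching of sectors with residues.

Sections 2 and 3 collect the background on orbifolds and toric
varieties. Section 4 finds the contribution of the twisted sectors.
Section 5 contains the computation, the main theorem with its
corollaries, and an example.

\section{Orbifolds}

\subsection{Hodge Numbers}

Our orbifolds are complex projective varieties $W$ covered by charts
$Y/G$, with $Y$ smooth and $G$ finite abelian. Let $\Omega^p_W$ be the
sheaf given in each chart by the $G$-invariant $p$-forms on $Y$. In
particular $\Omega^0_W=\oo_W$. The Hodge decomposition holds for $W$,
with $H^{p,q}(W)=H^q(W,\Omega^p_W)$. If $W$ has pure dimension $d$, then
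complex conjugation and Poincar\'e duality give
\begin{equation}\label{hodge}
h^{p,q}(W)=h^{q,p}(W)=h^{d-p,d-q}(W).
\end{equation}
See \cite{Ba} and \cite[section 1]{S}.

\subsection{Orbifold Cohomology}

The pairs $(x,g)$, where $x\in W$ and $g$ lies in the isotropy group of
$x$, form an orbifold whose part over a chart $Y/G$ is
$\bigsqcup_{g\in G}Y^g/G$. Its connected components are the
\emph{sectors} of $W$, and those with $g\ne1$ are \emph{twisted}. Let
$g$ act on the tangent space of $Y$ at a fixed point with eigenvalues
$e^{2\pi\sqrt{-1}\,a_i}$, where $0\le a_i<1$. The sum $\sum a_i$ depends
only on the sector $S$, and is its \emph{degree shifting number}
$\iota(S)$. These numbers will be integers in our case. Following
\cite{CR}, put
\begin{equation}\label{def}
h^{p,q}_{orb}(W)=\sum_S h^{p-\iota(S),\,q-\iota(S)}(S).
\end{equation}
Replacing $g$ by $g^{-1}$ carries $S$ to an isomorphic sector $S'$ with
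\begin{equation}\label{inverse}
\iota(S)+\iota(S')=d-\dim S.
\end{equation}
Hence the numbers $h^{p,q}_{orb}(W)$ also have the symmetries
\eqref{hodge}.

\section{Facts from Toric Geometry}

Our reference for toric varieties is \cite{CLS}.

\subsection{Reflexive Polytopes and Fans}

Let $M$ and $N$ be dual lattices of rank $n\ge4$. For a lattice polytope
$\Theta$, let $l(\Theta)$ be the number of its lattice points and
$l^*(\Theta)$ the number in its relative interior, so that $l^*=1$ for a
point. Fix a reflexive polytope $\Delta\subset M_\rr$, with polar
\[
\Del=\{v\in N_\rr:\lan m,v\ran\ge-1\text{ for all }m\in\Delta\}.
\]
Both are lattice polytopes whose only interior lattice point is $0$.
Since an integer greater than $-2$ is at least $-1$, we have
$l^*(2\Delta)=l(\Delta)$. A proper face $F$ of $\Delta$ has a dual face
$\widehat F$ of $\Del$, of dimension $n-1-\dim F$. In the same way a
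proper face $F^\circ$ of $\Del$ has a dual face $\widehat{F^\circ}$ of
$\Delta$. Put
\[
B=\partial\Del\cap N,\qquad
\Delta_v=\{m\in\Delta:\lan m,v\ran=-1\}\quad(v\in B).
\]
Then $\Delta_v=F$ exactly when $v$ is in the relative interior of
$\widehat F$.

Call a fan $\Xi$ \emph{admissible} if it is projective and simplicial,
it refines the fan of cones over the faces of $\Del$, and its set $R$ of
primitive ray generators is contained in $B$. Two cases matter.
\begin{enumerate}
\item[(a)] If the Fano variety $\pp_\Delta$ is simplicial, its own fan
is admissible, and $R$ is the set of vertices of $\Del$.
\item[(b)] The fan of an MPCP resolution of $\pp_\Delta$ is an
admissible fan with $R=B$.
\end{enumerate}
From now on $X$ is the toric variety of an arbitrary admissible fan
$\Xi$. Each maximal cone $\sigma\in\Xi$ lies in the cone over one facet
of $\Del$. If $m_\sigma$ is the vertex of $\Delta$ dual to that facet,
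then
\begin{equation}\label{height}
\sigma\cap\partial\Del=\{u\in\sigma:\lan m_\sigma,u\ran=-1\}.
\end{equation}
For $u\in N$, let $X_u$ be the orbit closure attached to the smallest
cone of $\Xi$ containing $u$. Thus $X_0=X$, and the $X_v$ with $v\in R$
are the toric divisors.

\subsection{Line Bundles}

We quote the following vanishing theorem; see \cite[Theorem 9.2.7]{CLS}
or \cite[section 2]{BB1}. It includes the trivial bundle, whose polytope
is a point.

\begin{lemma}
Let $A$ be a globally generated line bundle with polytope $\Theta$ on a
projective toric variety. Then $h^q(A^{-1})=l^*(\Theta)$ for
$q=\dim\Theta$, and $h^q(A^{-1})=0$ for all other $q$.
\end{lemma}

The line bundle $L=\oo_X(-K_X)$ is generated on the affine open set
$U_\sigma$ by the character $\chi^{m_\sigma}$. It is globally generated,
with polytope $\Delta$. For $v\in B$, the polytope of $L|_{X_v}$ is, up
to a lattice translation, the convex hull of the $m_\sigma$ with
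$v\in\sigma$. These are the vertices of $\Delta$ whose dual facets
contain $v$. So the polytope of $L|_{X_v}$ is $\Delta_v$.

\subsection{Hypersurfaces and their Charts}

Let $V\subset X$ be the zero scheme of a section
$f=\sum_{m\in\Delta\cap M}\lambda_m\chi^m$ of $L$. We assume that $V$ is
\emph{nondegenerate}: its scheme-theoretic intersection with each torus
orbit is empty, or smooth of codimension one in the orbit. By Bertini's
theorem this holds for generic $f$. Put $V_u=V\cap X_u$ for $u\in N$.

An MPCP resolution of $\pp_\Delta$ maps each orbit smoothly onto an
orbit. The preimage of a nondegenerate hypersurface $V\subset\pp_\Delta$
is therefore nondegenerate. It contains no toric divisor, so it is the
proper transform $\widehat V$. Thus our setting includes $\widehat V$.

Let $\sigma$ be a maximal cone with generators $v_1,\dots,v_n\in R$.
Then $U_\sigma=\cc^n/G$ with $G=N/\sum\zz v_i$. The class of
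$\sum a_iv_i\in N$ multiplies the coordinate $z_i$ by
$e^{2\pi\sqrt{-1}\,a_i}$, and $\chi^m=\prod z_i^{\lan m,v_i\ran}$. The
invariant polynomial
\[
f_\sigma=\sum_m\lambda_m\chi^{m-m_\sigma}
\]
defines a hypersurface $Y\subset\cc^n$ with $V\cap U_\sigma=Y/G$. Each
orbit of $(\cc^*)^n$ in $\cc^n$ is an unramified cover of an orbit in
$U_\sigma$. So nondegeneracy says:
\begin{equation}\label{star}
\text{for each $y\in Y$ there is an index $j$ with }\
y_j\,\frac{\partial f_\sigma}{\partial z_j}(y)\ne0 .
\end{equation}
In particular $Y$ is smooth, and the $z_i$ with $i\ne j$ are local
coordinates on $Y$ near $y$. The charts $Y/G$ give $V$ its orbifold
structure, which in case (a) is the one used in \cite{P}.

If $u\notin\sigma$, then $V_u$ misses $U_\sigma$. If
$u=\sum a_iv_i\in\sigma$, then
\begin{equation}\label{strata}
V_u\cap U_\sigma=Y_u/G,\qquad\text{where }\
Y_u=Y\cap\{z_i=0\text{ whenever }a_i\ne0\}.
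\end{equation}
This is an equality of schemes, because taking $G$-invariants is exact.
By \eqref{star} $Y_u$ is smooth. So $V_u$ is a projective orbifold,
possibly empty or disconnected.

\section{Twisted Sectors}

Let $\Bx$ be the set of $u\in N$ of the form $\sum a_iv_i$ with
$0\le a_i<1$, where $v_1,\dots,v_n$ generate some maximal cone. The
points of $\Bx\cap\sigma$ represent each element of the chart group $G$
exactly once. Write $g_u$ for the class of $u$. Its fixed locus in $Y$
is $Y_u$, so by \eqref{strata}
\[
\bigsqcup_{g\in G}Y^g/G=\bigsqcup_{u\in\Bx}(V_u\cap U_\sigma).
\]
The label $u$ of a pair $(x,g)$ does not depend on the chart. Indeed
$a_i=0$ if $x\notin V_{v_i}$, and otherwise $e^{2\pi\sqrt{-1}\,a_i}$ is
the eigenvalue of $g$ on the normal line of the divisor lying over
$V_{v_i}$. So the sectors of $V$ are the connected components of
$\bigsqcup_{u\in\Bx}V_u$.

Take $y\in Y_u$, and $j$ as in \eqref{star}. Since $y_j\ne0$, we have
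$a_j=0$. The other $z_i$ are local coordinates on $Y$, so the degree
shifting number is
\[
\iota=\sum_{i\ne j}a_i=\sum_i a_i=-\lan m_\sigma,u\ran .
\]
This is a nonnegative integer, and it vanishes only for $u=0$. By
\eqref{height} it equals $1$ exactly when $u\in B$. A point of
$B\cap\sigma$ has nonnegative coefficients $a_i$ with sum $1$, so it
lies in $\Bx$ unless it is one of the $v_i$. Hence
$\Bx\cap B=B\setminus R$. Only sectors with $\iota\le1$ contribute to
\eqref{def} when $p=1$, and we obtain the next statement.

\begin{theorem}
For every nondegenerate anticanonical hypersurface $V\subset X$ and
every $q$,
\[
h^{1,q}_{orb}(V)=h^q(\Omega^1_V)+\sum_{v\in B\setminus R}h^{q-1}(\oo_{V_v}).
\]
\end{theorem}

\section{Orbifold Hodge Numbers}

\subsection{Cohomology of $\oo_V$ and $\oo_{V_v}$}

Apply Lemma 1 to the sequence $0\to L^{-1}\to\oo_X\to\oo_V\to0$ and to
its tensor product with $L^{-1}$. Since $l^*(\Delta)=1$ and
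$l^*(2\Delta)=l(\Delta)$, we get
\begin{equation}\label{OV}
h^0(\oo_V)=h^{n-1}(\oo_V)=1,\qquad h^{n-1}(L^{-1}|_V)=l(\Delta)-1,
\end{equation}
and all other cohomology groups of these two sheaves vanish.

For $v\in B$ the section $f$ is not identically zero on $X_v$, so
\[
0\to L^{-1}|_{X_v}\to\oo_{X_v}\to\oo_{V_v}\to0
\]
is exact. If $\Delta_v$ is a point, then $L|_{X_v}$ is trivial and $V_v$
is empty. Otherwise Lemma 1 gives
\begin{equation}\label{OVv}
\sum_q h^q(\oo_{V_v})\,t^q=1+l^*(\Delta_v)\,t^{\dim\Delta_v-1}.
\end{equation}
For $0\le k\le n-1$ put
\[
c_k=\sum_{v\in B,\ \dim\Delta_v=k}l^*(\Delta_v)
   =\sum_{\dim F=k}l^*(F)\,l^*(\widehat F),
\]
where $F$ runs over faces of $\Delta$, and put
$s_q=\sum_{v\in B}h^q(\oo_{V_v})$. The set $B$ has $l(\Del)-1$ points,
and $\Delta_v$ is a point for $c_0$ of them. Summing \eqref{OVv} over
the others gives
\begin{equation}\label{sums}
s_0=l(\Del)-1-c_0+c_1,\qquad s_q=c_{q+1}\quad(1\le q\le n-2).
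\end{equation}

\subsection{Logarithmic One-forms}

Let $E$ be the $\oo_V$-module of rational one-forms on $V$ generated by
the forms $d\chi^m/\chi^m$, $m\in M$. Put
$Q=\bigoplus_{v\in R}\oo_{V_v}$.

\begin{lemma}
There are exact sequences
\begin{gather}
0\to L^{-1}|_V\to M\otimes\oo_V\to E\to0,\label{conormal}\\
0\to\Omega^1_V\to E\to Q\to0.\label{residue}
\end{gather}
\end{lemma}

\begin{pf}
In \eqref{conormal} the first map is given by the section
$\theta=\sum\lambda_m\,m\otimes\chi^m$ of $M\otimes L$, and the second
by $m\mapsto d\chi^m/\chi^m$. In \eqref{residue} the first map is the
inclusion, and the second sends $d\chi^m/\chi^m$ to
$(\lan m,v\ran)_{v\in R}$. These descriptions do not involve a chart, so
it is enough to check in each chart $Y/G$ that the maps are well defined
and the sequences are exact.

Let $e_1,\dots,e_n$ be the basis of $M\otimes\cc$ dual to
$v_1,\dots,v_n$. On $Y$ the map $m\mapsto d\chi^m/\chi^m$ sends $e_i$ to
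$\omega_i=dz_i/z_i$. Let $E_Y$ be the $\oo_Y$-module generated by the
$\omega_i$. Since $f_\sigma=0$ on $Y$, we have there
\[
\chi^{-m_\sigma}\theta
=\sum_m\lambda_m\,(m-m_\sigma)\otimes\chi^{m-m_\sigma}
=\sum_i e_i\otimes z_i\frac{\partial f_\sigma}{\partial z_i},
\]
and this element maps to $df_\sigma|_Y=0$.

Work near $y\in Y$, with $j$ as in \eqref{star}. The coefficient of
$e_j$ above is a unit, so $\chi^{-m_\sigma}\theta$ and the $e_i$ with
$i\ne j$ form a basis of $M\otimes\oo_Y$. The $\omega_i$ with $i\ne j$
are independent, because these $z_i$ are local coordinates. So they form
a basis of $E_Y$, and $\chi^{-m_\sigma}\theta$ freely generates the
kernel of $M\otimes\oo_Y\to E_Y$. Moreover $\Omega^1_Y$ is the submodule
of $E_Y$ with basis $z_i\omega_i$, $i\ne j$, and $z_j$ is a unit. We
therefore have exact sequences
\[
0\to\oo_Y\to M\otimes\oo_Y\to E_Y\to0,\qquad
0\to\Omega^1_Y\to E_Y\to\bigoplus_{i=1}^n\oo_Y/(z_i)\to0 .
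\]
The last map takes residues along the divisors $z_i=0$, so it sends
$d\chi^m/\chi^m$ to $(\lan m,v_i\ran)_i$. All the maps are
$G$-equivariant, with $G$ acting trivially on $M$. Taking invariants and
using \eqref{strata}, we get \eqref{conormal} and \eqref{residue} over
$V\cap U_\sigma$.
\end{pf}

\subsection{$h^{1,q}_{orb}(V)$}

By \eqref{hodge} and \eqref{OV},
\[
h^0(\Omega^1_V)=h^1(\oo_V)=0,\qquad
h^{n-1}(\Omega^1_V)=h^{n-2}(\oo_V)=0 .
\]
The support of $Q$ has dimension at most $n-2$, so \eqref{residue} shows
that $h^{n-1}(E)=0$. Now \eqref{conormal} and \eqref{OV} give
\[
h^0(E)=n,\qquad h^q(E)=0\quad(1\le q\le n-3),\qquad
h^{n-2}(E)=l(\Delta)-1-n .
\]
Since $n\ge4$, the long exact sequence of \eqref{residue} breaks into
the pieces
\begin{gather*}
0\to H^0(E)\to H^0(Q)\to H^1(\Omega^1_V)\to0,\\
H^{q-1}(Q)\cong H^q(\Omega^1_V)\qquad(1<q<n-2),\\
0\to H^{n-3}(Q)\to H^{n-2}(\Omega^1_V)\to H^{n-2}(E)\to H^{n-2}(Q)\to0 .
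\end{gather*}
In each case the resulting formula for $h^q(\Omega^1_V)$ has the term
$h^{q-1}(Q)=\sum_{v\in R}h^{q-1}(\oo_{V_v})$. Theorem 1 adds the same
sum over $B\setminus R$, and the two together make $s_{q-1}$. Also
$h^{n-2}(Q)=s_{n-2}$, since for $v\in B\setminus R$ the variety $X_v$
has codimension at least two and so $\dim V_v\le n-3$. Therefore
\begin{equation}\label{answer}
\begin{aligned}
h^{1,1}_{orb}(V)&=s_0-n,\\
h^{1,q}_{orb}(V)&=s_{q-1}\qquad(1<q<n-2),\\
h^{1,n-2}_{orb}(V)&=s_{n-3}+l(\Delta)-n-1-s_{n-2}.
\end{aligned}
\end{equation}

\subsection{Main Results}

Substituting \eqref{sums} in \eqref{answer}, and using
$h^{q,1}_{orb}=h^{1,q}_{orb}$, completes the proof of the main theorem.
For $X=\pp_\Delta$ and generic $V$, its first two formulas are those of
\cite{P} (Theorems 3 and 5 of the preprint).

\begin{theorem}
Let $\Delta$ be a reflexive polytope of dimension $n\ge4$. Let $X$ be
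the toric variety of an admissible fan, for instance $X=\pp_\Delta$ if
this is simplicial. Then every nondegenerate anticanonical hypersurface
$V\subset X$ satisfies
\begin{align*}
h^{1,1}_{orb}(V)&=l(\Del)-n-1-\!\!\sum_{\dim F^\circ=n-1}\!\!l^*(F^\circ)
 +\!\!\sum_{\dim F^\circ=n-2}\!\!l^*(F^\circ)\,l^*(\widehat{F^\circ}),\\
h^{n-2,1}_{orb}(V)&=l(\Delta)-n-1-\!\!\sum_{\dim F=n-1}\!\!l^*(F)
 +\!\!\sum_{\dim F=n-2}\!\!l^*(F)\,l^*(\widehat F),\\
h^{q,1}_{orb}(V)&=\sum_{\dim F=q}l^*(F)\,l^*(\widehat F)\qquad(1<q<n-2).
\end{align*}
Here $F$ runs over faces of $\Delta$ and $F^\circ$ over faces of $\Del$.
\end{theorem}

In the corollaries, $V$ is a nondegenerate anticanonical hypersurface of
a simplicial $\pp_\Delta$, and $\widehat V$ is an MPCP resolution of $V$.

\begin{corollary}
We have $h^{q,1}_{orb}(V)=h^{q,1}(\widehat V)$ for $1\le q\le n-2$.
\end{corollary}

\begin{pf}
Theorem 2 applies to both $V$ and $\widehat V$, and its right-hand sides
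do not involve the fan. For $\widehat V$ we have $R=B$, so
$h^{q,1}_{orb}(\widehat V)=h^{q,1}(\widehat V)$ by Theorem 1.
\end{pf}

\begin{corollary}
If $n=4$, then $\widehat V$ is smooth and
$h^{p,q}_{orb}(V)=h^{p,q}(\widehat V)$ for all $p,q$.
\end{corollary}

\begin{pf}
If $\widehat V$ had a twisted sector $S$, then $S$ or $S'$ would have
$\iota=1$, by \eqref{inverse} with $d=3$. This is impossible when $R=B$.
So all isotropy groups of $\widehat V$ are trivial. It is therefore
smooth, and its orbifold and ordinary Hodge numbers agree. By the
symmetries \eqref{hodge} it remains to compare the numbers of types
$(0,q)$, $(1,1)$ and $(2,1)$. The first are $h^q(\oo)$, given for both
varieties by \eqref{OV}. The other two agree by Corollary 1.
\end{pf}

\begin{corollary}
Suppose that $\pp_{\Del}$ is simplicial as well, and let $V^\circ$ be a
nondegenerate anticanonical hypersurface in it. Then
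$h^{q,1}_{orb}(V)=h^{n-1-q,1}_{orb}(V^\circ)$ for $1\le q\le n-2$.
\end{corollary}

\begin{pf}
Passing from $\Delta$ to $\Del$ exchanges the first two formulas of
Theorem 2, and replaces $q$ by $n-1-q$ in the third.
\end{pf}

\subsection{An Example}

Let $V$ be a nondegenerate hypersurface of degree $12$ in
$\pp(1,1,2,2,6)$. The ray generators satisfy
$v_1+v_2+2v_3+2v_4+6v_5=0$, and $B\setminus R$ consists of
\[
v'=\tfrac12(v_1+v_2),\qquad v''=\tfrac16(v_1+v_2+2v_3+2v_4).
\]
The lattice points of $\Delta$ correspond to the $171$ monomials of
degree $12$ in the coordinates $x_1,\dots,x_5$. Hence $h^0(E)=4$ and
$h^2(E)=166$.

The interior lattice points of $\Delta_{v_i}$ correspond to the
monomials involving exactly the variables other than $x_i$. For
$i=1,\dots,5$ there are $1,1,4,4,30$ of them. By \eqref{OVv} we get
$h^0(Q)=5$, $h^1(Q)=0$ and $h^2(Q)=40$. The residue sequence then gives
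$h^{1,1}(V)=5-4=1$ and $h^{2,1}(V)=166-40=126$.

The face $\Delta_{v''}$ is a vertex, so $V_{v''}$ is empty. The face
$\Delta_{v'}$ is a triangle with two interior lattice points, so
$V_{v'}$ is a connected curve of genus $2$. Theorem 1 gives
\[
h^{1,1}_{orb}(V)=1+1=2,\qquad h^{2,1}_{orb}(V)=126+2=128 .
\]
In the MPCP resolution $v'$ becomes a ray generator, and the curve is
replaced by a surface with $h^0(\oo)=1$ and $h^1(\oo)=2$. The same two
contributions then enter through the residue sequence.

\end{document}
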